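\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{notation}[proposition]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

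\title{Nef line bundles without sections on Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J32, 14C20, 14D06}

\begin{abstract}
We construct nef line bundles without nonzero sections on simply connected Calabi--Yau threefolds, which disproves a conjecture of Katz, Kim, Tarazi and Vafa. The first power having a section can be any of the second through the eighth, and there are examples in every odd dimension at least three.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{ss:1}

Let $X$ be a simply connected Calabi--Yau threefold and $L$ a nef line bundle on $X$. If $L$ is big, then Kawamata--Viehweg vanishing, Riemann--Roch and Miyaoka's inequality \cite{Miy87} give
\[
h^0(X,L)=\frac{L^3}{6}+\frac{c_2(X)\cdot L}{12}>0.
\]
On a K3 surface, every nef line bundle has a nonzero section, whether or not it is big. Is the same true on $X$?

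Unlike the abundance problem, this question does not allow us to replace $L$ by a power. Gendler, Sheridan, Stillman and Wu \cite{GSSW26} call an integral class in the effective cone of $X$ a \emph{hole} if no effective divisor represents it. They give examples of holes and prove that a big class in the movable cone is never a hole. They expect that the movable cone contains no holes at all, on the basis of the following conjecture, which comes from five-dimensional supergravity. We state it for simply connected threefolds in order to exclude torsion line bundles.

\begin{conjecture}[Katz--Kim--Tarazi--Vafa \cite{KKTV20}; see also \cite{GSSW26}]\label{co:kktv}
Every nef line bundle on a simply connected Calabi--Yau threefold has a nonzero section.
\end{conjecture}

We show that the conjecture is false, even for semiample line bundles. We start with a Calabi--Yau threefold that is fibred in abelian surfaces and is \emph{not} simply connected. We cut out one smooth fibre and glue it back differently. The result is still projective, because the monodromy of the fibration has no invariants in degree one. For a suitable gluing, a fundamental group $\bZ/m$ disappears, and a torsion line bundle of order $m$ turns into an $m$-th root of the class of a fibre.

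\begin{theorem}\label{th:main}
The following hold.
\begin{enumerate}
\item (Corollary \ref{co:threefold}) For every integer $m$ with $2\leq m\leq 8$, there are a simply connected Calabi--Yau threefold $X$, a fibration $f\colon X\to\bP^1$ in abelian surfaces without multiple fibres, and a line bundle $L$ with $L^m\simeq f^*\cO(1)$, such that
\[
H^i(X,L^k)=0\quad\text{for all $i$ and all $k$ not divisible by $m$.}
\]

\item (Theorem \ref{th:odd}) For every $r\geq 1$, there are a simply connected Calabi--Yau manifold $X$ of dimension $2r+1$, a fibration $f\colon X\to\bP^r$ in abelian varieties without multiple fibres in codimension one, and a line bundle $L$ with $L^2\simeq f^*\cO(1)$, such that
\[
H^i(X,L^k)=0\quad\text{for all $i$ and all odd $k$.}
\]
\end{enumerate}
\end{theorem}

In (1), the class of $L$ is a hole that lies in the nef cone and in the movable cone. It also follows that if $N\geq1$ is an integer such that $L^N$ has a nonzero section for every nef $L$ on every simply connected Calabi--Yau threefold, then $840$ divides $N$. The proof of (2) is explicit and independent of that of (1). Its case $r=1$ is the shortest route to a counterexample.

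We do not determine whether $m>8$ can occur in (1); Theorem \ref{th:equivalence} turns this into a question about fundamental groups. The parity restriction in (2) is necessary. Indeed, the vanishing forces the polynomial $\chi(X,L^k)$ to be zero, whereas $\chi(X,\cO_X)=2$ in even dimension. We leave open whether $H^0(X,L)$ alone can vanish in that case.

\begin{remark}
Theorem \ref{th:main} also bears on the primitivity of $f^*\Pic(\bP^r)$ in $\Pic(X)$, for a fibration $f\colon X\to\bP^r$ of a simply connected manifold with trivial canonical bundle.
\begin{enumerate}
\item Kamenova and Verbitsky \cite{KV19} proved primitivity for Lagrangian fibrations of hyperk\"ahler manifolds without multiple fibres in codimension one. The hypothesis on multiple fibres was recently shown to be automatic \cite{KOS26,KV26}.

\item Kim, Oguiso and Shinder \cite[Proposition 2.1]{KOS26} showed that a multiple fibre in codimension one always produces a root of $f^*\cO(1)$. Such a root is trivial on the general fibre.
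\end{enumerate}
Our roots are nontrivial on the general fibre. They show that the theorem of \cite{KV19} has no analogue for abelian fibrations of Calabi--Yau manifolds.
\end{remark}

The regluing we use is a logarithmic transformation of multiplicity one, or equivalently an analytic Tate--Shafarevich twist. For elliptic surfaces, both the operation and a cohomological criterion for a twist to be algebraic are due to Kodaira \cite{Kod63,Kod64}. Twists of abelian fibrations with trivial canonical bundle are studied in \cite{EFGMS25}. The threefolds that we reglue are obtained from free quotients of those of Schoen \cite{Sch88} and Gross--Popescu \cite{GP01}. Such quotients appear in the work of Bouchard--Donagi \cite{BD08}, Gross--Pavanelli \cite{GPa08} and Schnell \cite{Schn12}. The manifolds in (2) are resolutions of quotients of products by elementary abelian $2$-groups, as in \cite{CH07}; for $r=1$ they are of the kind classified by Donagi and Wendland \cite{DW09}.

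\subsection*{Convention}

We work over $\bC$. A \emph{Calabi--Yau manifold} is a smooth connected projective variety $X$ with $\omega_X\simeq\cO_X$ and $H^i(X,\cO_X)=0$ for $0<i<\dim X$. It need not be simply connected. A \emph{fibration} is a surjective morphism with connected fibres. It has a \emph{multiple fibre in codimension one} if the pullback of some prime divisor equals $dD$ for an effective divisor $D$ and an integer $d>1$. We write $L^k$ for $L^{\otimes k}$, except in intersection numbers.

\section{Abelian pencils and the complement of a fibre}
\label{ss:2}

In this section, we attach to a fibred Calabi--Yau threefold a finite abelian group with a marked element. This pair controls both the fundamental group and the divisibility of the fibre class.

\begin{definition}
An \emph{abelian pencil} is a Calabi--Yau threefold $X$ together with a fibration $f\colon X\to\bP^1$ such that the general fibre is an abelian surface and every fibre contains a point at which $f$ is smooth.
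\end{definition}

The last condition says that $f$ has a holomorphic section near every point of $\bP^1$. In particular, there are no multiple fibres.

\begin{notation}\label{no:pi}
Given an abelian pencil, we fix an open disc $\Delta\subset\bP^1$, with coordinate $t$, over which $f$ is smooth with abelian fibres. Let $F$ be the fibre over the centre $0$ of $\Delta$, and put
\[
U=X\setminus F,\qquad \Pi=\pi_1(U).
\]
The \emph{meridian} $\delta\in\Pi$ is the class of the boundary of a small holomorphic disc transverse to $F$. It is well defined up to conjugacy.
\end{notation}

The first assertion below is a case of a lemma of Nori \cite[Lemma 1.5]{Nor83}.

\begin{lemma}\label{le:pi}
Let $(X,f)$ be an abelian pencil.
\begin{enumerate}
\item For every smooth fibre $F'\subset U$, the map $\pi_1(F')\to\Pi$ is surjective.
\item The group $\Pi$ is finite and abelian.
\item We have $\pi_1(X)=\Pi/\langle\delta\rangle$.
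\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\subset\bP^1\setminus\{0\}\simeq\bC$ be the set of regular values of $f|_U$. The map $\pi_1(f^{-1}B)\to\Pi$ is surjective, and the sequence
\[
\pi_1(F')\to\pi_1(f^{-1}B)\to\pi_1(B)\to1
\]
is exact. Hence the image $\Pi'$ of $\pi_1(F')$ is normal in $\Pi$, and $\Pi/\Pi'$ is a quotient of $\pi_1(B)$. The group $\pi_1(B)$ is normally generated by small loops around the critical values. A local section lifts each such loop to one that is contractible in $U$. Thus $\Pi'=\Pi$, which is (1).

By (1), the group $\Pi$ is abelian and finitely generated. In the Gysin sequence
\[
H^1(X,\bQ)\to H^1(U,\bQ)\to H^0(F,\bQ)\to H^2(X,\bQ),
\]
the first group is zero, and the last map is injective because $X$ is projective. Thus $H^1(U,\bQ)=0$, which gives (2). Part (3) is van Kampen's theorem for a tubular neighbourhood of the smooth connected divisor $F$.
\end{proof}

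We will use the following consequence of Koll\'ar's theorems \cite{Kol86}, in the form given in \cite[Proposition 2.3]{KOS26}. Let $f\colon X\to B$ be a surjective morphism of smooth projective varieties with $\omega_X\simeq\cO_X$. If a positive power of a line bundle $M$ on $X$ is a pullback from $B$, then all the sheaves $R^if_*M$ are locally free.

\begin{lemma}\label{le:root}
Let $(X,f)$ be an abelian pencil with $X$ simply connected, and put $m=|\Pi|$.
\begin{enumerate}
\item If $f^*\cO(1)$ is divisible by $d$ in $\Pic(X)$, then $d$ divides $m$.
\item There is a line bundle $L$ with $L^m\simeq f^*\cO(1)$ such that $H^i(X,L^k)=0$ for all $i$ and all $k$ not divisible by $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kummer theory and the Riemann existence theorem, characters $\rho\colon\Pi\to\mu_d$ correspond to pairs consisting of an algebraic line bundle $M$ on $U$ and an isomorphism $M^d\simeq\cO_U$. Extend $M$ to a line bundle $\overline M$ on $X$. The isomorphism then extends to
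\[
\overline M^d\simeq\cO_X(aF)
\]
for a unique integer $a$. Near a point of $F$, the associated cyclic cover is obtained by extracting a $d$-th root of $t^{\pm a}$ times a unit. Therefore
\begin{equation}\label{eq:kummer}
\rho(\delta)=\exp(\pm2\pi ia/d),
\end{equation}
where the sign depends only on conventions.

A $d$-th root of $\cO_X(F)$ gives a pair with $a=1$. By \eqref{eq:kummer}, the group $\Pi$ then has a character of order $d$. This proves (1).

By Lemma \ref{le:pi} (3), the group $\Pi$ is cyclic with generator $\delta$. Take $d=m$ and let $\rho$ be the faithful character for which \eqref{eq:kummer} gives $a\equiv1\pmod m$. Twisting $\overline M$ by a multiple of $F$, we obtain $L$ with $L^m\simeq\cO_X(F)$ and $L|_U\simeq M$.

Let $F'\subset U$ be a general fibre. By Lemma \ref{le:pi} (1), the restriction $L|_{F'}$ is the flat line bundle of a character of order exactly $m$. If $m\nmid k$, then $L^k|_{F'}$ is a nontrivial element of $\Pic^0(F')$, so all of its cohomology vanishes \cite[\S8]{Mum70}. Hence the sheaves $R^if_*L^k$ are generically zero. Being locally free, they are zero, and the Leray spectral sequence gives (2).
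\end{proof}

\section{Regluing of a smooth fibre}
\label{ss:3}

In this section, we show that the meridian can be changed at will, while the complex manifold $U$ stays the same.

Let $(X,f)$ be an abelian pencil. Put $\Delta^*=\Delta\setminus\{0\}$ and $\Lambda=H_1(F,\bZ)$. After choosing a section over $\Delta$, we may write
\[
X_\Delta=f^{-1}\Delta=(\Delta\times\bC^2)/\Lambda,
\]
where $\gamma\in\Lambda$ acts by $(t,z)\mapsto(t,z+\gamma(t))$ for a holomorphic period map $t\mapsto\gamma(t)\in\bC^2$. We identify $\Lambda$ with the fundamental group of a fibre over $\Delta^*$, and denote by $[\gamma]$ the image of $\gamma$ in $\Pi$.

\begin{construction}
For $\gamma\in\Lambda$, the formula
\[
\varphi_\gamma(t,z)=\Bigl(t,\;z+\frac{\log t}{2\pi i}\,\gamma(t)\Bigr)
\]
defines an automorphism of $X_{\Delta^*}$, since changing the branch of the logarithm adds a period. Let $X^\gamma$ be obtained from the disjoint union of $U$ and $X_\Delta$ by identifying each point $p\in X_{\Delta^*}\subset X_\Delta$ with $\varphi_\gamma(p)\in U$. It comes with a map $f^\gamma\colon X^\gamma\to\bP^1$ that is isomorphic to $f$ over $\Delta$ and over $\bP^1\setminus\{0\}$. In particular, $X^\gamma$ is a compact connected complex manifold, and the complement of its fibre over $0$ is $U$.
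\end{construction}

\begin{proposition}\label{pr:twist}
For every $\gamma\in\Lambda$, the pair $(X^\gamma,f^\gamma)$ is an abelian pencil with meridian $\delta+[\gamma]$. Consequently, for every $\sigma\in\Pi$ there is an abelian pencil with the same group $\Pi$ and with meridian $\sigma$. Its fundamental group is $\Pi/\langle\sigma\rangle$.
\end{proposition}

We begin with the properties that do not involve projectivity.

\begin{lemma}\label{le:sheaves}
For every $\gamma\in\Lambda$, the following hold.
\begin{enumerate}
\item The canonical bundle of $X^\gamma$ is trivial.
\item The identifications over $\Delta$ and over $\bP^1\setminus\{0\}$ glue to isomorphisms
\[
R^if^\gamma_*\cO_{X^\gamma}\simeq R^if_*\cO_X,\qquad R^if^\gamma_*\bQ\simeq R^if_*\bQ.
\]
\item We have $H^1(X^\gamma,\cO_{X^\gamma})=H^2(X^\gamma,\cO_{X^\gamma})=0$.
\item The meridian of the fibre of $f^\gamma$ over $0$ is $\delta+[\gamma]\in\Pi$.
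\end{enumerate}
\end{lemma}

\begin{proof}
On $X_\Delta$, a holomorphic volume form of $X$ is $u(t)\,\rd t\wedge\rd z_1\wedge\rd z_2$ for a unit $u$. This expression is invariant under $\varphi_\gamma$, whence (1).

Over $\Delta^*$, the sheaf $R^if_*\cO_X$ is a vector bundle with fibres $H^i(X_t,\cO_{X_t})$, and $R^if_*\bQ$ is a local system with fibres $H^i(X_t,\bQ)$. Translations act trivially on these groups. Thus $\varphi_\gamma$ induces the identity on both sheaves, whence (2).

Over a curve, the Leray spectral sequence of a coherent sheaf degenerates. So (2) gives $h^i(X^\gamma,\cO_{X^\gamma})=h^i(X,\cO_X)$, whence (3).

For (4), put $t(s)=\epsilon e^{2\pi is}$ for $0\leq s\leq1$ and a small $\epsilon>0$. The loop $(t(s),0)$ is a meridian in the chart $X_\Delta$. Its image under $\varphi_\gamma$ is
\[
s\mapsto\Bigl(t(s),\;s\gamma(t(s))+\frac{\log\epsilon}{2\pi i}\,\gamma(t(s))\Bigr).
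\]
The last summand is periodic in $s$, and scaling it to zero is a homotopy of loops. In the real trivialization $X_{\Delta^*}\simeq\Delta^*\times(\Lambda\otimes\bR)/\Lambda$, the remaining loop is $(t(s),s\gamma)$. Its class is $(1,\gamma)\in\bZ\oplus\Lambda=\pi_1(X_{\Delta^*})$, which maps to $\delta+[\gamma]$.
\end{proof}

\begin{lemma}\label{le:monodromy}
We have $H^2(\bP^1,R^1f_*\bQ)=0$.
\end{lemma}

\begin{proof}
Let $B\subset\bP^1$ be the set of regular values, and let $\mathbf V$ be the local system $R^1f_*\bQ|_B$. Since the complement of $B$ is finite, we have
\[
H^2(\bP^1,R^1f_*\bQ)\simeq H^2_c(B,\mathbf V)\simeq H^0(B,\mathbf V^\vee)^\vee.
\]
An ample class on $X$ polarizes $\mathbf V$, so $\mathbf V^\vee\simeq\mathbf V$. By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del71}, the space $H^0(B,\mathbf V)$ is a quotient of $H^1(X,\bQ)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:twist}]
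An ample class on $X$ gives a global section of $R^2f_*\bQ$. By Lemma \ref{le:sheaves} (2), we may view it as a section of $R^2f^\gamma_*\bQ$, whose value on each fibre of $f^\gamma$ is the class of an ample line bundle. Lemmas \ref{le:sheaves} and \ref{le:monodromy} show that
\[
H^2(X^\gamma,\cO_{X^\gamma})=0,\qquad H^2(\bP^1,R^1f^\gamma_*\bQ)=0.
\]
Therefore $X^\gamma$ is projective by Proposition \ref{pr:projective}. It is a Calabi--Yau threefold by Lemma \ref{le:sheaves}. The conditions on the fibres hold because $f^\gamma$ and $f$ are locally isomorphic over $\bP^1$.

The meridian was computed in Lemma \ref{le:sheaves} (4). The remaining assertions follow from Lemma \ref{le:pi} (1) and (3).
\end{proof}

\section{Nef line bundles on threefolds}
\label{ss:4}

In this section, we trade fundamental groups for roots of the fibre class, and then apply this to known threefolds.

\begin{theorem}\label{th:equivalence}
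For an integer $m\geq2$, the following are equivalent.
\begin{enumerate}
\item There is an abelian pencil whose fundamental group contains an element of order $m$.
\item There is a simply connected abelian pencil $(X,f)$ with a line bundle $L$ such that $L^m\simeq f^*\cO(1)$, and $H^i(X,L^k)=0$ for all $i$ and all $k$ not divisible by $m$.
\item There is a simply connected abelian pencil $(X,f)$ such that $f^*\cO(1)$ is divisible by $m$ in $\Pic(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(X,f)$ be as in (1). Since $\pi_1(X)$ is a quotient of the finite group $\Pi$, there is a cyclic subgroup $C\subset\Pi$ of order $m$. By Proposition \ref{pr:twist}, we may replace $X$ so that $\delta=0$. Then $\pi_1(X)=\Pi$.

Let $X'\to X$ be the connected \'etale cover with $\pi_1(X')=C$. Its canonical bundle is trivial. We have $H^1(X',\cO_{X'})=0$ because $C$ is finite, and $H^2(X',\cO_{X'})=0$ by Serre duality. By Lemma \ref{le:pi} (1), the smooth fibres of $f$ have connected preimages, and a connected \'etale cover of an abelian surface is an abelian surface. Local sections of $f$ lift to $X'$. Thus $X'$ is an abelian pencil.

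The group attached to $X'$ in Notation \ref{no:pi} is $C$, because the preimage of $U$ is the cover corresponding to $C\subset\pi_1(U)$. Apply Proposition \ref{pr:twist} to $X'$, taking for $\sigma$ a generator of $C$. The result is a simply connected abelian pencil whose group has order $m$. Lemma \ref{le:root} (2) now gives (2).

Clearly (2) implies (3). If $(X,f)$ is as in (3), then $\Pi$ is cyclic of order divisible by $m$, by Lemma \ref{le:pi} (3) and Lemma \ref{le:root} (1). Proposition \ref{pr:twist} with $\sigma=0$ produces an abelian pencil with fundamental group $\Pi$, which gives (1).
\end{proof}

\begin{lemma}\label{le:examples}
For $2\leq m\leq8$, there is an abelian pencil $Y\to\bP^1$ with a free action of $\bZ/m$ over $\bP^1$ that is by translations on the general fibre.
\end{lemma}

\begin{proof}
The cases $m=2,3$ follow from the case $m=6$ by passing to subgroups.

\emph{The cases $m=4,5,6$.} Beauville's list \cite{Bea82} contains a relatively minimal rational elliptic surface $S_1\to\bP^1$ with a section of order $m$. Let $S_2$ be a second copy, with its projection changed by an automorphism of $\bP^1$ so that the two sets of critical values are disjoint. Then $Y=S_1\times_{\bP^1}S_2$ is a Calabi--Yau threefold \cite{Sch88}, and $Y\to\bP^1$ has a section.

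Translation by the torsion section extends to an automorphism of each $S_j$, and we let $\bZ/m$ act diagonally on $Y$. Over every point of $\bP^1$, at least one of the two fibres is a smooth elliptic curve. On that curve the torsion section still has order exactly $m$. Hence the action is free.

\emph{The case $m=8$.} Gross and Popescu \cite[\S6]{GP01} construct a Calabi--Yau threefold $Y$, a small resolution of a nodal intersection of four quadrics in $\bP^7$, which is fibred over $\bP^1$ in $(1,8)$-polarized abelian surfaces. The $64$ exceptional curves are sections. The Heisenberg group induces a free action of $(\bZ/8)^2$ on $Y$ by fibrewise translations; see also \cite{GPa08,Schn12}. We restrict this action to a cyclic subgroup of order $8$.

\emph{The case $m=7$.} We recall the construction of \cite[\S5]{GP01}. Let $y=(y_a)_{a\in\bZ/7}$ be a general vector with $y_{-a}=-y_a$. Let $V\subset\bP^6$ be the locus where the skew-symmetric matrix
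\[
M(x)=\bigl(x_{(i+j)/2}\,y_{(i-j)/2}\bigr)_{i,j\in\bZ/7}
\]
has rank at most $4$. Then $V$ is a nodal threefold swept out by a pencil of Heisenberg-invariant $(1,7)$-polarized abelian surfaces. It has a small resolution $Y$ which is a Calabi--Yau threefold. On $Y$ the pencil becomes a morphism to $\bP^1$, and the exceptional curves are sections.

The element $x_j\mapsto e^{2\pi ij/7}x_j$ of the Heisenberg group acts on the general member of the pencil by a translation. It therefore lifts to an automorphism over $\bP^1$ of $Y$, which is the normalization of the graph of the pencil. Its fixed points in $\bP^6$ are the seven coordinate points. At the $k$-th coordinate point, the nonzero entries of $M(x)$ are the numbers $y_a$, in the positions $(k+a,k-a)$ with $a\neq0$. The rank there is $6$. Hence $V$ contains no fixed point, and the action on $Y$ is free.
\end{proof}

\begin{corollary}\label{co:threefold}
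The statements of Theorem \ref{th:equivalence} hold for $2\leq m\leq8$. In particular, Conjecture \ref{co:kktv} is false.
\end{corollary}

\begin{proof}
Take $Y$ from Lemma \ref{le:examples} and put $X=Y/(\bZ/m)$. Fibrewise translations preserve the holomorphic volume form, so $\omega_X$ is trivial. Moreover, $H^i(X,\cO_X)\subset H^i(Y,\cO_Y)$. The general fibre of $X\to\bP^1$ is an abelian surface, and local sections of $Y$ give local sections of $X$. Thus $X$ is an abelian pencil. Its fundamental group is finite by Lemma \ref{le:pi} and surjects onto $\bZ/m$, so it contains an element of order $m$.

The line bundle $L$ in Theorem \ref{th:equivalence} (2) has no nonzero section. It is nef because $L^m$ is globally generated.
\end{proof}

\begin{remark}
These counterexamples persist under deformation. As $H^2(X,\cO_X)=0$, the bundle $L$ extends to all small deformations of $X$. On a very general one, it remains nef, and by semicontinuity the groups $H^i(L^k)$ with $m\nmid k$ remain zero.
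\end{remark}

\section{Nef line bundles in odd dimension}
\label{ss:5}

In this section, we give explicit examples with $m=2$. Nothing from the preceding sections is used.

\begin{theorem}\label{th:odd}
For every $r\geq1$, there are a simply connected Calabi--Yau manifold $X$ of dimension $2r+1$, a fibration $f\colon X\to\bP^r$, and a line bundle $L$ on $X$ with the following properties.
\begin{enumerate}
\item The general fibre of $f$ is an abelian variety, and $f$ has no multiple fibres in codimension one.
\item We have $L^2\simeq f^*\cO(1)$.
\item We have $H^i(X,L^k)=0$ for all $i$ and all odd $k$.
\end{enumerate}
\end{theorem}

The manifold $X$ will be a resolution of the quotient $W/G$ described next.

\begin{construction}
Choose $2r+2$ linear forms $\ell_0,\ell'_0,\dots,\ell_r,\ell'_r$ on $\bC^{r+1}$, any $r+1$ of which are independent. They embed $\bP^r$ linearly in $\bP^{2r+1}$. Let $Z$ be the preimage of this subspace under the squaring map
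\[
[x_0:x'_0:\dots:x_r:x'_r]\mapsto[x_0^2:{x'_0}^2:\dots:x_r^2:{x'_r}^2].
\]
At every point of $Z$, at most $r$ of the coordinates vanish. Locally, the finite map $Z\to\bP^r$ extracts square roots of part of a coordinate system. Thus $Z$ is a smooth complete intersection of $r+1$ quadrics. It is connected of dimension $r$, its canonical bundle is trivial, and $H^i(Z,\cO_Z)=0$ for $0<i<r$.

Let $E$ be an elliptic curve and $e\in E$ a point of order $2$. Put
\[
W=Z\times E^{r+1},
\]
and write $(z_0,\dots,z_r)$ for a point of $E^{r+1}$. For $0\leq j\leq r$, define involutions of $W$ by
\[
\alpha_j\colon(x_j,z_j)\mapsto(-x_j,-z_j),\qquad
\alpha'_j\colon(x'_j,z_j)\mapsto(-x'_j,e-z_j),
\]
leaving all other coordinates unchanged. Since $2e=0$, they commute, and they form a basis of a group $G\simeq(\bZ/2)^{2r+2}$. We call them the \emph{basic involutions}. The linear action on $\bC^{2r+2}$ gives a $G$-linearization of the pullback $\cO_W(1)$ of $\cO_Z(1)$.
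\end{construction}

\begin{lemma}\label{le:stabilizer}
Let $w\in W$. The stabilizer $G_w$ is generated by basic involutions with pairwise distinct indices $j$, and it acts trivially on the fibre of $\cO_W(1)$ at $w$. If $|G_w|=2^s$, then in suitable local coordinates its action is that of $\{\pm1\}^s$ on $(\bC^2)^s\times\bC^{2r+1-2s}$.
\end{lemma}

\begin{proof}
Write $w=([x],z)$, and suppose that $g=\prod_{j\in J}\alpha_j\prod_{j\in J'}\alpha'_j$ fixes $w$. The product $\alpha_j\alpha'_j$ translates $z_j$ by $e$, so $J\cap J'=\emptyset$. Hence $g$ leaves at least $r+1$ of the coordinates on $\bC^{2r+2}$ unchanged. One of these is nonzero at $x$. Therefore $g$ fixes the vector $x$ itself, and not only the line it spans. This is the assertion on $\cO_W(1)$.

It follows that $x_j=0$ for $j\in J$ and $x'_j=0$ for $j\in J'$. So each basic involution occurring in $g$ fixes $w$. Near $w$, such an involution changes the sign of one local coordinate on $Z$ and of one local coordinate on $E^{r+1}$. Involutions with distinct indices involve distinct coordinates.
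\end{proof}

Let $\widetilde W\to W$ be the blow-up of the product of the ideal sheaves of the fixed loci of the basic involutions, and put
\[
X=\widetilde W/G.
\]
This is a projective variety with morphisms $X\to W/G\to\bP^r$. We denote their composite by $f$.

\begin{lemma}\label{le:cy}
The variety $X$ is a simply connected Calabi--Yau manifold.
\end{lemma}

\begin{proof}
By Lemma \ref{le:stabilizer}, the morphism $X\to W/G$ is locally
\begin{equation}\label{eq:local}
(\Bl_0\bC^2/\pm1)^s\times\bC^{2r+1-2s}\to(\bC^2/\pm1)^s\times\bC^{2r+1-2s}.
\end{equation}
Each of the first $s$ factors is the minimal resolution of an $A_1$ singularity. So $X$ is smooth and the morphism is crepant. Each basic involution changes the signs of the volume forms of both $Z$ and $E^{r+1}$. Their product is thus $G$-invariant, and $\omega_X$ is trivial.

Quotient singularities are rational, so $H^\bullet(X,\cO_X)=H^\bullet(W,\cO_W)^G$. By the K\"unneth formula, $H^\bullet(W,\cO_W)$ is the direct sum of the lines
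\[
H^{br}(Z,\cO_Z)\otimes\bigotimes_{j=0}^rH^{b_j}(E,\cO_E),\qquad b,b_0,\dots,b_r\in\{0,1\}.
\]
Both $\alpha_j$ and $\alpha'_j$ act on such a line by $(-1)^{b+b_j}$. The invariant lines are therefore those in degrees $0$ and $2r+1$.

It remains to compute the fundamental group. The universal cover of $W$ is $W^u=Z^u\times\bC^{r+1}$, where $Z^u=Z$ for $r\geq2$ by the Lefschetz theorem, and $Z^u=\bC$ for $r=1$. Let $\Gamma$ be the group of all lifts to $W^u$ of elements of $G$. Let $\Gamma_0\subset\Gamma$ be generated by the elements having a fixed point. The universal cover of $\widetilde W$ is $\widetilde W\times_WW^u$. An element fixing a point of $W^u$ also fixes the fibre $(\bP^1)^s$ above it pointwise. Armstrong's theorem \cite{Arm68} thus gives $\pi_1(X)=\Gamma/\Gamma_0$.

Every basic involution has a fixed point, so $\Gamma_0$ surjects onto $G$. Choose a lift of $\alpha_j|_Z$ to $Z^u$ with a fixed point. Combined with $z_j\mapsto\lambda-z_j$, for any period $\lambda$ of $E$, it gives an element of $\Gamma$ with a fixed point. Taking quotients of these elements shows that $\pi_1(E^{r+1})\subset\Gamma_0$. If $r=1$, then $\alpha_0$ acts on the elliptic curve $Z$ as $-1$ for a suitable origin, and the same argument gives $\pi_1(Z)\subset\Gamma_0$. In all cases $\pi_1(W)\subset\Gamma_0$, and so $\Gamma_0=\Gamma$.
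\end{proof}

\begin{proof}[Proof of Theorem \ref{th:odd}]
We take $X$ and $f$ as above, and put
\[
\tau=\prod_{j=0}^r\alpha_j\alpha'_j\in G.
\]
This element acts as $-1$ on $\bC^{2r+2}$, hence trivially on $Z$. On $E^{r+1}$ it acts as the translation by $(e,\dots,e)$.

Away from the $2r+2$ hyperplanes defined by the forms $\ell_j$ and $\ell'_j$, the map $Z\to\bP^r$ is a torsor under $G/\langle\tau\rangle$. There $f$ is smooth, with fibre the abelian variety $E^{r+1}/\langle\tau\rangle$. Over a general point of one of the hyperplanes, consider a fixed point of the corresponding basic involution. In the model \eqref{eq:local} with $s=1$, let $(u,v)$ be the coordinates on $\bC^2$, with $u^2$ the local equation of the hyperplane. Then $u^2$ and $v/u$ are part of a coordinate system on $X$. So the exceptional divisor occurs in the pullback of the hyperplane with multiplicity one. This proves (1).

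By Lemma \ref{le:stabilizer}, the linearized bundle $\cO_W(1)$ descends to a line bundle on $W/G$. Let $L$ be its pullback to $X$. The squares of the coordinates are invariant sections of $\cO_W(2)$. They have no common zero and define the map to $\bP^r$. This proves (2).

By the projection formula and the rationality of the singularities of $W/G$, we have
\[
H^\bullet(X,L^k)=\Bigl(H^\bullet(Z,\cO_Z(k))\otimes H^\bullet(E^{r+1},\cO_{E^{r+1}})\Bigr)^G.
\]
The element $\tau$ acts by $(-1)^k$ on the first factor. Being a translation of $E^{r+1}$, it acts trivially on the second. For odd $k$ there are thus no invariants, which proves (3).
\end{proof}

\section{Appendix: A criterion for projectivity}
\label{ss:6}

This appendix contains the criterion that was applied in the proof of Proposition \ref{pr:twist}.

\begin{proposition}\label{pr:projective}
Let $g\colon Y\to\bP^1$ be a surjective holomorphic map from a compact connected complex manifold. Suppose that
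\begin{enumerate}
\item $H^2(Y,\cO_Y)=0$ and $H^2(\bP^1,R^1g_*\bQ)=0$; and
\item there is a section $h\in H^0(\bP^1,R^2g_*\bQ)$ whose value $h_b\in H^2(Y_b,\bQ)$ is the class of an ample line bundle on the fibre $Y_b$, for every $b\in\bP^1$.
\end{enumerate}
Then $Y$ is projective.
\end{proposition}

\begin{proof}
Consider the Leray spectral sequence $E_2^{p,q}=H^p(\bP^1,R^qg_*\bQ)$. The differentials leaving $E_2^{0,2}$ and $E_3^{0,2}$ land in $E_2^{2,1}$ and $E_3^{3,0}$. The former group vanishes by hypothesis, and the latter for dimension reasons. Hence $h$ lifts to a class $c\in H^2(Y,\bQ)$.

Since $H^2(Y,\cO_Y)=0$, the exponential sequence provides a holomorphic line bundle $A$ whose rational Chern class is a positive multiple of $c$. Each fibre $Y_b$ is projective by (2), and the class of $A|_{Y_b}$ is a positive multiple of $h_b$. By GAGA and the Nakai--Moishezon criterion, $A|_{Y_b}$ is ample. This includes the singular fibres.

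For a proper holomorphic map, a line bundle that is ample on one fibre is relatively ample over a neighbourhood of the corresponding point \cite[\S1]{Nak87}. As $\bP^1$ is compact, some power $A^k$ therefore defines a closed embedding $Y\hookrightarrow\bP(g_*A^k)$ over $\bP^1$. The sheaf $g_*A^k$ is coherent, hence algebraic, so the target is projective. Chow's theorem completes the proof.
\end{proof}

\begin{thebibliography}{EFGMS25}

\bibitem[Arm68]{Arm68}
M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[Bea82]{Bea82}
A.~Beauville, \emph{Les familles stables de courbes elliptiques sur $\bP^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982), 657--660.

\bibitem[BD08]{BD08}
V.~Bouchard and R.~Donagi, \emph{On a class of non-simply connected Calabi--Yau 3-folds}, Commun. Number Theory Phys. \textbf{2} (2008), 1--61.

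\bibitem[CH07]{CH07}
S.~Cynk and K.~Hulek, \emph{Higher-dimensional modular Calabi--Yau manifolds}, Canad. Math. Bull. \textbf{50} (2007), 486--503.

\bibitem[Del71]{Del71}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[DW09]{DW09}
R.~Donagi and K.~Wendland, \emph{On orbifolds and free fermion constructions}, J. Geom. Phys. \textbf{59} (2009), 942--968.

\bibitem[EFGMS25]{EFGMS25}
P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri, and R.~Svaldi, \emph{Boundedness of some fibered K-trivial varieties}, arXiv:2507.00973.

\bibitem[GSSW26]{GSSW26}
N.~Gendler, E.~Sheridan, M.~Stillman, and D.~H. Wu, \emph{Holes in Calabi--Yau effective cones}, arXiv:2603.11173.

\bibitem[GPa08]{GPa08}
M.~Gross and S.~Pavanelli, \emph{A Calabi--Yau threefold with Brauer group $(\bZ/8\bZ)^2$}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1--9.

\bibitem[GP01]{GP01}
M.~Gross and S.~Popescu, \emph{Calabi--Yau threefolds and moduli of abelian surfaces I}, Compositio Math. \textbf{127} (2001), 169--228.

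\bibitem[KV19]{KV19}
L.~Kamenova and M.~Verbitsky, \emph{Pullbacks of hyperplane sections for Lagrangian fibrations are primitive}, Commun. Contemp. Math. \textbf{21} (2019).

\bibitem[KV26]{KV26}
L.~Kamenova and M.~Verbitsky, \emph{Lagrangian fibrations on hyperk\"ahler manifolds have no multiple fibers in codimension one}, arXiv:2609.14804.

\bibitem[KKTV20]{KKTV20}
S.~Katz, H.-C. Kim, H.-C. Tarazi, and C.~Vafa, \emph{Swampland constraints on 5d $\mathcal N=1$ supergravities}, J. High Energy Phys. \textbf{07} (2020), 080.

\bibitem[KOS26]{KOS26}
Y.-J. Kim, K.~Oguiso, and E.~Shinder, \emph{Obstructions for codimension one multiple fibers of Lagrangian and Calabi--Yau fibrations}, arXiv:2608.10102.

\bibitem[Kod63]{Kod63}
K.~Kodaira, \emph{On compact analytic surfaces II, III}, Ann. of Math. \textbf{77} (1963), 563--626; \textbf{78} (1963), 1--40.

\bibitem[Kod64]{Kod64}
K.~Kodaira, \emph{On the structure of compact complex analytic surfaces I}, Amer. J. Math. \textbf{86} (1964), 751--798.

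\bibitem[Kol86]{Kol86}
J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I, II}, Ann. of Math. \textbf{123} (1986), 11--42; \textbf{124} (1986), 171--202.

\bibitem[Miy87]{Miy87}
Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 449--476.

\bibitem[Mum70]{Mum70}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Nak87]{Nak87}
N.~Nakayama, \emph{The lower semi-continuity of the plurigenera of complex varieties}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 551--590.

\bibitem[Nor83]{Nor83}
M.~V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem[Schn12]{Schn12}
C.~Schnell, \emph{The fundamental group is not a derived invariant}, Derived categories in algebraic geometry, Eur. Math. Soc., 2012, 279--285.

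\bibitem[Sch88]{Sch88}
C.~Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. \textbf{197} (1988), 177--199.

\end{thebibliography}

\end{document}
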